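\documentclass{amsart}
\title{An elementary proof of the regularity dichotomy for ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}

\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\subjclass[2010]{03E05, 03E35}
\keywords{ideals, regularity, disjoint refinement, Cohen forcing}

\begin{document}

\begin{abstract}
Eskew proved a dichotomy for the degrees of regularity of $\kappa$-complete ideals on a successor cardinal $\kappa=\mu^+$, using the theory of saturated ideals. We derive it from a short diagonalization and an Ulam matrix. The diagonalization shows that $(\mu,\lambda)$-regularity implies $(2,\lambda)$-regularity for every $\mu^+$-complete ideal and every cardinal $\lambda>\mu$. We deduce that when $\mu$ is singular, all $\kappa$-complete ideals on $\kappa$ are regular. We also prove Eskew's separation of nonregularity from density without generic embeddings.
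\end{abstract}

\maketitle

All ideals in this paper are proper and contain the singletons of their underlying sets. An ideal $I$ is \emph{$\kappa$-complete} if the union of fewer than $\kappa$ of its members is again a member. We call the members of $I$ \emph{null} and the other subsets of the underlying set \emph{positive}, and write $I^+$ for the collection of positive sets. A \emph{refinement} of a family $\la A_t : t\in T\ra$ of positive sets is a family $\la B_t : t\in T\ra$ of positive sets with $B_t\subseteq A_t$ for all $t$. It is a \emph{disjoint refinement} if the $B_t$ are pairwise disjoint. The ideal is \emph{$\lambda$-dense} if there is $\mathcal D\subseteq I^+$ of size at most $\lambda$ such that every positive set contains a member of $\mathcal D$ up to a null set.

Taylor \cite{taylor} extended Keisler's notion of a regular ultrafilter \cite{keisler} to ideals. In his terminology, $I$ is \emph{$(\beta,\gamma)$-regular} if each $\gamma$-sequence of positive sets has a refinement $\la B_\xi : \xi<\gamma\ra$ with $\bigcap_{\xi\in s}B_\xi=\emptyset$ for all $s\subseteq\gamma$ of order type $\beta$. It is \emph{$(\alpha,\beta,\gamma)$-regular} if the same holds with these intersections only required to have size at most $\alpha$. Thus $(2,\gamma)$-regularity says that disjoint refinements of $\gamma$-sequences always exist. Taylor proved that $(\omega,\kappa)$-regularity and $(2,\kappa)$-regularity coincide for $\kappa$-complete ideals on a regular uncountable $\kappa$. Ideals with these properties are called \emph{regular}. Improving on results obtained under GCH in \cite{thesis}, Eskew \cite[Theorem 2]{eskew} established the following dichotomy.

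\begin{theorem}[Eskew]
\label{dich}
Let $I$ be a $\kappa$-complete ideal on $\kappa=\mu^+$, where $\mu$ is an infinite cardinal.
\begin{enumerate}
\item\label{always} $I$ is $(\cf(\mu)+1,\kappa)$-regular and $(1,\cf(\mu),\kappa)$-regular. It is also $(2,\delta)$-regular for every $\delta<\kappa$.
\item\label{two} $(\cf(\mu),\kappa)$-regularity of $I$ implies $(2,\kappa)$-regularity.
\item\label{three} For $\alpha,\beta<\kappa$ with $\mu^{|\beta|}=\mu$, $(\alpha,\beta,\kappa)$-regularity of $I$ implies $(2,\kappa)$-regularity.
\end{enumerate}
\end{theorem}

For regular $\mu$, part (\ref{always}) is due to Taylor. The proof of Theorem \ref{dich} in \cite{eskew} treats the saturated and nowhere saturated parts of $I$ separately, and uses results of Taylor to make the saturated parts normal and to reassemble the pieces. It then invokes a theorem of Burke--Matsubara \cite{bm} and Foreman--Magidor \cite{fm} about the cofinalities on which a normal saturated ideal can concentrate. That theorem rests on work of Shelah \cite{shelah} and Cummings \cite{cummings}.

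We give a direct proof that uses neither normality nor saturation and quotes none of these results. It also yields two stronger statements, which we have not seen in the literature.

\begin{theorem}
\label{strong}
Let $\mu$ be an infinite cardinal and $\kappa=\mu^+$.
\begin{enumerate}
\item\label{general} Let $I$ be a $\kappa$-complete ideal on any set, and let $\lambda\geq\kappa$ be a cardinal. If $I$ is $(\mu,\lambda)$-regular, then it is $(2,\lambda)$-regular.
\item\label{singular} If $\mu$ is singular, then every $\kappa$-complete ideal on $\kappa$ is $(2,\kappa)$-regular.
\end{enumerate}
\end{theorem}

The dichotomy was motivated by a question about density. Building on Baumgartner, Hajnal and M\'at\'e \cite{bhm}, Taylor showed that a nonregular countably complete ideal on $\omega_1$ is $\omega_1$-dense on some positive set. Eskew \cite[Theorem 3]{eskew} showed how to separate the two properties at larger cardinals. In the following statement, a normal ideal on $\p_\kappa(\lambda)$ is called \emph{regular} if it is $(2,\lambda)$-regular.

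\begin{theorem}[Eskew]
\label{sep}
Let $\kappa=\mu^+\leq\lambda$ with $\cf(\mu)$ uncountable, and assume that $\p_\kappa(\lambda)$ carries a $\kappa$-complete normal ideal that is not regular. Then in some cardinal-preserving forcing extension, $\p_\kappa(\lambda)$ still carries such an ideal, but carries no $\kappa$-complete normal ideal that is $\lambda$-dense.
\end{theorem}

Like Eskew, we prove this by adding Cohen reals. To rule out dense ideals, he applies Foreman's Duality Theorem \cite{duality} to those with a small positive set and a partition relation to the others. We rule out all of them with one genericity argument.

\section{The dichotomy theorem}

In this section we prove Theorem \ref{strong} and then Theorem \ref{dich}. Throughout, $\mu$ is an infinite cardinal and $\kappa=\mu^+$.

We write $\ot(s)$ for the order type of a set of ordinals $s$. A family $\la B_t : t\in T\ra$ is \emph{point-$({<}\mu)$} if $|\{t : x\in B_t\}|<\mu$ for every $x$. Since $\mu$ is a cardinal, $(\mu,\lambda)$-regularity says exactly that every family of positive sets indexed by a set of size $\lambda$ has a point-$({<}\mu)$ refinement.

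The first lemma is the main step. Its counting argument was suggested by Shelah's use of almost disjoint sets in \cite{shelah} to restrict changes of cofinality.

\begin{lemma}
\label{diag}
Let $I$ be a $\kappa$-complete ideal, $\lambda\geq\kappa$ a cardinal, and $\la A_\alpha : \alpha<\lambda\ra\subseteq I^+$. Suppose $\la B_{\alpha,\xi} : \alpha,\xi<\lambda\ra$ is a point-$({<}\mu)$ family of positive sets with $B_{\alpha,\xi}\subseteq A_\alpha$ for all $\alpha,\xi$. Then $\la A_\alpha : \alpha<\lambda\ra$ has a disjoint refinement.
\end{lemma}

\begin{proof}
For $\alpha<\lambda$, let $\lambda_\alpha=\max(\mu,|\alpha|)^+\leq\lambda$. Order $P=\prod_{\alpha<\lambda}\lambda_\alpha$ pointwise. (When $\lambda=\kappa$, this is the set of all functions from $\kappa$ to $\kappa$.) For $g\in P$, let
\[ W(g)=\bigcup_{\alpha<\lambda}B_{\alpha,g(\alpha)}. \]
We claim that for every positive set $B$ there is $h\in P$ such that
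\begin{equation}
\label{escape}
B\setminus W(g)\in I^+ \quad\text{for all } g\in P \text{ with } g\geq h. \tag{$*$}
\end{equation}
Suppose not. Since each $\lambda_\alpha$ is regular and above $\mu$, we can then recursively choose $g_i\in P$ for $i<\mu$ such that $B\setminus W(g_i)$ is null and $g_i(\alpha)>g_j(\alpha)$ for all $j<i$ and $\alpha<\lambda$. By $\kappa$-completeness, some $x\in B$ lies in every $W(g_i)$. For each $i$, pick $\alpha_i$ with $x\in B_{\alpha_i,g_i(\alpha_i)}$. The graphs of the $g_i$ are pairwise disjoint, so the $\mu$ pairs $(\alpha_i,g_i(\alpha_i))$ are distinct. This contradicts the hypothesis and proves the claim.

Now define $f(\alpha)<\lambda_\alpha$ and $h_\alpha\in P$ by recursion on $\alpha<\lambda$. Put
\[ f(\alpha)=\sup_{\beta<\alpha}h_\beta(\alpha), \]
which is below $\lambda_\alpha$ because $\lambda_\alpha$ is regular and above $|\alpha|$. Then let $h_\alpha$ satisfy \eqref{escape} for $B=B_{\alpha,f(\alpha)}$. The sets
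\[ D_\alpha=B_{\alpha,f(\alpha)}\setminus\bigcup_{\alpha<\gamma<\lambda}B_{\gamma,f(\gamma)} \]
are pairwise disjoint, and $D_\alpha\subseteq A_\alpha$. Fix $\alpha$, and let $g\in P$ be the pointwise maximum of $f$ and $h_\alpha$. By the definition of $f$, we have $g(\gamma)=f(\gamma)$ for all $\gamma>\alpha$. Hence $D_\alpha$ contains $B_{\alpha,f(\alpha)}\setminus W(g)$, which is positive since $g\geq h_\alpha$.
\end{proof}

Theorem \ref{strong}(\ref{general}) follows at once. Given $\la A_\alpha : \alpha<\lambda\ra\subseteq I^+$, apply $(\mu,\lambda)$-regularity to the family $\la A_\alpha : (\alpha,\xi)\in\lambda\times\lambda\ra$, which repeats each set $\lambda$ times, and then apply Lemma \ref{diag}.

The second lemma uses Ulam's matrix \cite{ulam}. The device of choosing the least suitable row is adapted from \cite{bhm}; compare \cite[Lemma 4]{eskew}. For a stronger form of the last assertion, see Inamdar and Rinot \cite[Theorem B]{ir}.

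\begin{lemma}
\label{rows}
Let $I$ be a $\kappa$-complete ideal on $\kappa$. There is a function $r : I^+\to\mu$ such that every sequence $\la A_\alpha : \alpha<\kappa\ra\subseteq I^+$ has a refinement $\la B_\alpha : \alpha<\kappa\ra$ with the following property: for each $x<\kappa$, the map $\alpha\mapsto r(A_\alpha)$ is strictly increasing on $\{\alpha : x\in B_\alpha\}$. Moreover, $I$ is $(2,\delta)$-regular for all $\delta<\kappa$.
\end{lemma}

\begin{proof}
Fix injections $e_x : x\to\mu$ for $x<\kappa$. For $i<\mu$ and $\xi<\kappa$, let
\[ U^i_\xi=\{x<\kappa : \xi<x \text{ and } e_x(\xi)=i\}. \]
For fixed $i$ these sets are pairwise disjoint. For fixed $\xi$ they cover all of $\kappa$ except the null set $\xi+1$. So if $A$ is positive, then for each $\xi$ there is $i<\mu$ with $A\cap U^i_\xi$ positive, and some $i$ works for unboundedly many $\xi$. Let $r(A)$ be the least such $i$. Since $\kappa$ is regular, there is $b(A)<\kappa$ such that $A\cap U^i_\xi$ is null whenever $i<r(A)$ and $\xi\geq b(A)$.

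Let $\delta\leq\kappa$ and $\la A_\alpha : \alpha<\delta\ra\subseteq I^+$, and write $r_\alpha=r(A_\alpha)$. Recursively choose distinct ordinals $\xi_\beta<\kappa$ for $\beta<\delta$ such that $\xi_\beta\geq b(A_\alpha)$ for all $\alpha<\beta$ and
\[ C_\beta=A_\beta\cap U^{r_\beta}_{\xi_\beta} \]
is positive. If $\alpha<\beta$ and $r_\beta\leq r_\alpha$, then $C_\alpha\cap C_\beta$ is null. Indeed, it is empty if $r_\beta=r_\alpha$, and if $r_\beta<r_\alpha$, it is null because $\xi_\beta\geq b(A_\alpha)$. By $\kappa$-completeness, the sets
\[ B_\beta=C_\beta\setminus\bigcup\{C_\alpha : \alpha<\beta \text{ and } C_\alpha\cap C_\beta\in I\} \]
are positive. If $\alpha<\beta$ and $B_\alpha$ meets $B_\beta$, then $C_\alpha\cap C_\beta$ is positive, so $r_\alpha<r_\beta$. For $\delta=\kappa$, this is the first assertion.

If $\delta<\kappa$, we can require $\xi_\beta\geq b(A_\alpha)$ for all $\alpha,\beta<\delta$. The argument above then shows that $C_\alpha\cap C_\beta$ is null for all distinct $\alpha,\beta$, so the $B_\beta$ are pairwise disjoint.
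\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}(\ref{singular})]
Let $\mu$ be singular, let $I$ be a $\kappa$-complete ideal on $\kappa$, and take $r$ from Lemma \ref{rows}.

First consider a family $\la A_t : t\in T\ra\subseteq I^+$ with $|T|=\kappa$ such that all the values $r(A_t)$ lie below a cardinal $\nu<\mu$. Enumerate $T\times\kappa$ in order type $\kappa$, and apply Lemma \ref{rows} to $\la A_t : (t,\xi)\in T\times\kappa\ra$. Each point belongs to at most $\nu$ members of the resulting refinement. By Lemma \ref{diag}, $\la A_t : t\in T\ra$ has a disjoint refinement.

Now let $\la A_\alpha : \alpha<\kappa\ra\subseteq I^+$ be arbitrary. Partition $\kappa$ into at most $\cf(\mu)$ nonempty sets $T_j$, on each of which $\alpha\mapsto r(A_\alpha)$ is bounded below $\mu$. By the previous paragraph, each family $\la A_\alpha : (\alpha,\xi)\in T_j\times\kappa\ra$ has a disjoint refinement $\la B_{\alpha,\xi} : (\alpha,\xi)\in T_j\times\kappa\ra$. Each point belongs to at most $\cf(\mu)<\mu$ members of the combined family $\la B_{\alpha,\xi} : \alpha,\xi<\kappa\ra$, so a second application of Lemma \ref{diag} finishes the proof.
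\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
For part (\ref{always}), the assertion about $\delta<\kappa$ is contained in Lemma \ref{rows}. If $\mu$ is singular, the other two follow from Theorem \ref{strong}(\ref{singular}), so assume $\cf(\mu)=\mu$. Given $\la A_\alpha : \alpha<\kappa\ra\subseteq I^+$, take $r$ and $\la B_\alpha : \alpha<\kappa\ra$ from Lemma \ref{rows}. Each set $\{\alpha : x\in B_\alpha\}$ has order type at most $\mu$, which proves $(\mu+1,\kappa)$-regularity.

For $(1,\mu,\kappa)$-regularity, we shrink the $B_\alpha$ using the usual construction of eventually different functions. With injections $e_x : x\to\mu$ as before, define $g_x : \mu\to\mu$ by recursion on $x<\kappa$:
\[ g_x(i)=\min\bigl(\mu\setminus\{g_y(i) : y<x \text{ and } e_x(y)\leq i\}\bigr). \]
This makes sense because fewer than $\mu$ values are excluded. By $\kappa$-completeness, there are positive sets $C_\alpha\subseteq B_\alpha$ on which $x\mapsto g_x(r(A_\alpha))$ is constant. Fix $y<x<\kappa$. If both points lie in $C_\alpha$, then $g_x$ and $g_y$ agree at $r(A_\alpha)$, so $r(A_\alpha)<e_x(y)$. As $\alpha\mapsto r(A_\alpha)$ is injective on $\{\alpha : x\in B_\alpha\}$, this happens for fewer than $\mu$ indices $\alpha$. Hence any $\mu$ of the sets $C_\alpha$ have at most one common point.

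Part (\ref{two}) follows from Theorem \ref{strong}(\ref{general}), since $\cf(\mu)\leq\mu$.

For part (\ref{three}) we follow \cite[Lemma 12]{eskew}. By hypothesis, any $\kappa$-sequence of positive sets has a refinement $\la B_\xi : \xi<\kappa\ra$ such that $N_s=\bigcap_{\eta\in s}B_\eta$ has size less than $\kappa$, and so is null, whenever $\ot(s)=\beta$. Let
\[ C_\xi=B_\xi\setminus\bigcup\{N_s : s\subseteq\xi \text{ and } \ot(s)=\beta\}. \]
At most $\mu^{|\beta|}=\mu$ null sets are removed, so $C_\xi$ is positive. For each $x$, the set $\{\xi : x\in C_\xi\}$ has order type at most $\beta$. Otherwise, if $s$ consists of its first $\beta$ elements and $\xi$ is the next one, then $x\in N_s\cap C_\xi=\emptyset$. Since $\mu^{|\beta|}=\mu$ implies $|\beta|<\mu$, the ideal is $(\mu,\kappa)$-regular, and Theorem \ref{strong}(\ref{general}) applies.
\end{proof}

The same arguments give the version for $\p_\kappa(\lambda)=\{z\subseteq\lambda : |z|<\kappa\}$. An ideal on this set is \emph{normal} if each $\hat\alpha=\{z : \alpha\in z\}$ has null complement and the diagonal union $\bigcup_{\alpha<\lambda}(N_\alpha\cap\hat\alpha)$ of null sets $N_\alpha$ is always null. For a $\kappa$-complete normal ideal $I$ on $\p_\kappa(\lambda)$, Eskew \cite[Theorem 10]{eskew} shows that $(\cf(\mu),\lambda)$-regularity implies regularity, and that $I$ is $(\cf(\mu)+1,\lambda)$-regular when $\lambda$ is regular. The first statement is a case of Theorem \ref{strong}(\ref{general}).

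For the second, let $\lambda\geq\kappa$ be regular. Take injections $e_z : z\to\mu$, and put $U^i_\xi=\{z : \xi\in z \text{ and } e_z(\xi)=i\}$ for $\xi<\lambda$. The proof of Lemma \ref{rows} now works for sequences of length $\lambda$ with one change. We intersect each $C_\alpha$ with $\hat\alpha$, so that the part removed from $C_\beta$ is a diagonal union of null sets. Thus $I$ is $(\mu+1,\lambda)$-regular. If $\mu$ is singular, the proof of Theorem \ref{strong}(\ref{singular}), with index sets of size $\lambda$, shows that $I$ is regular.

\section{The consistency result}

We turn to Theorem \ref{sep}. We need only textbook facts about forcing \cite{kunen}: the product lemma, the counting of nice names, and the basic properties of a c.c.c.\ extension $V[G]$. Such an extension preserves cardinals. Also, if $X,Y\in V$ and $f : X\to Y$ is in $V[G]$, then some function in $V$ assigns to each $x\in X$ a countable subset of $Y$ containing $f(x)$.

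The preservation of nonregularity in the next lemma is the argument of \cite[Lemma 13]{eskew}, with Theorem \ref{strong} supplying the last step.

\begin{lemma}
\label{preserve}
Let $\kappa=\mu^+\leq\lambda$ with $\mu$ uncountable. If $\p_\kappa(\lambda)$ carries a nonregular $\kappa$-complete normal ideal, then this remains true in every c.c.c.\ extension $V[G]$.
\end{lemma}

\begin{proof}
Let $I$ be such an ideal on $Z=\p_\kappa(\lambda)^V$. In $V[G]$, let $\bar I$ consist of those $X\subseteq\p_\kappa(\lambda)$ such that $X\cap Z$ is contained in a member of $I$. This is an ideal, it contains the complement of each $\hat\alpha$, and it agrees with $I$ on subsets of $Z$ from $V$. Suppose $\la X_\alpha : \alpha<\lambda\ra\subseteq\bar I$. By the covering property above and the countable completeness of $I$, there is a sequence $\la N_\alpha : \alpha<\lambda\ra\subseteq I$ in $V$ with $X_\alpha\cap Z\subseteq N_\alpha$ for all $\alpha$. So $\bar I$ inherits $\kappa$-completeness and normality from $I$.

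Suppose $\bar I$ is regular, and let $\la A_\alpha : \alpha<\lambda\ra\in V$ be a sequence of $I$-positive sets. There are names $\dot B_\alpha$ and a condition $p\in G$ forcing that $\la \dot B_\alpha : \alpha<\lambda\ra$ is a disjoint refinement of it with respect to $\bar I$. In $V$, let $C_\alpha$ be the set of $z\in A_\alpha$ such that some extension of $p$ forces $z\in\dot B_\alpha$. Then $C_\alpha\supseteq\dot B_\alpha^G$, so $C_\alpha\in I^+$. Conditions witnessing $z\in C_\alpha$ for different $\alpha$ are incompatible, so each $z$ lies in only countably many $C_\alpha$. Thus $I$ is $(\mu,\lambda)$-regular in $V$. By Theorem \ref{strong}(\ref{general}) it is regular, a contradiction.
\end{proof}

It remains to destroy the dense ideals. Eskew \cite[Lemmas 18 and 19]{eskew}, following arguments of Laver and of Hajnal and Juh\'asz presented in \cite{handbook}, uses the fact that a dense ideal produces monochromatic rectangles which a generic coloring lacks. We use the same idea, but with rectangles having $\omega_1$ rows and $\omega$ columns, which a Cohen-generic coloring is well known to omit. Since every positive set is infinite, no division into cases is needed.

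\begin{lemma}
\label{kill}
Let $\lambda,\theta$ be infinite cardinals, and let $G$ be generic for the poset of finite partial functions from $\lambda^+\times\theta$ to $2$. In $V[G]$, no $\omega_2$-complete ideal on a set of size at most $\theta$ is $\lambda$-dense.
\end{lemma}

\begin{proof}
The poset is c.c.c. Let $c=\bigcup G$, and write $c_\xi(x)=c(\xi,x)$. Suppose that in $V[G]$, $J$ is an $\omega_2$-complete ideal on a set $X\subseteq\theta$, and that $\mathcal D$ witnesses its $\lambda$-density. For each $\xi<\lambda^+$, one of the two color classes of $c_\xi\restriction X$ is positive. So there are $D_\xi\in\mathcal D$ and $N_\xi\in J$ such that $c_\xi$ is constant on $D_\xi\setminus N_\xi$. Since $|\mathcal D|\leq\lambda$, there are $D\in\mathcal D$ and $S\subseteq\lambda^+$ of size $\omega_1$ with $D_\xi=D$ for all $\xi\in S$. The set $D\setminus\bigcup_{\xi\in S}N_\xi$ is positive, so it has a countably infinite subset $Y$. For every $\xi\in S$, the function $c_\xi$ is constant on $Y$.

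The values of a name for an enumeration of $Y$ are decided by countably many countable antichains. Hence there is a countable $T\subseteq\lambda^+$ in $V$ such that $Y\in V[c\restriction(T\times\theta)]$. Take $\xi\in S\setminus T$. By the product lemma, $c_\xi$ is generic over this model for the finite partial functions from $\theta$ to $2$. Since $Y$ is infinite, the conditions taking both values on $Y$ are dense. So $c_\xi$ is not constant on $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Let $\theta=2^\lambda$, and force with the poset of Lemma \ref{kill}. It is c.c.c., so it preserves cardinals. By Lemma \ref{preserve}, the extension has a nonregular $\kappa$-complete normal ideal on $\p_\kappa(\lambda)$. The poset has size $\theta$, so there are at most $(\theta^\omega)^\lambda=\theta$ nice names for subsets of $\lambda$. Hence $|\p_\kappa(\lambda)|\leq\theta$ in the extension. As $\kappa\geq\omega_2$, Lemma \ref{kill} shows that no $\kappa$-complete ideal on $\p_\kappa(\lambda)$, normal or otherwise, is $\lambda$-dense there.
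\end{proof}

\end{document}
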